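\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{claim}{Claim}
\newtheorem*{question}{Question}
\newtheorem*{definition}{Definition}
\numberwithin{equation}{section}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\tr}{\operatorname{tr}}

\title[Splitting under nonnegative orthogonal Ricci curvature]{Splitting of K\"ahler manifolds with nonnegative orthogonal Ricci curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M^n$ be a complete K\"ahler manifold with nonnegative orthogonal Ricci curvature. We show that every geodesic line lies in a totally geodesic real hypersurface $\mathbb R\times N$. If $M$ has more than one end, its universal cover splits off a Riemann surface. For each $n\geq 6$ we construct an example in which there is a line but no such splitting.
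\end{abstract}

\maketitle

\section{\bf Introduction}

By the theorem of Cheeger and Gromoll \cite{CG}, a complete manifold with nonnegative Ricci curvature splits isometrically once it contains a line, and in particular once it has two ends. On a K\"ahler manifold the Ricci curvature is the sum of the holomorphic sectional curvature $H$ and an orthogonal part. This paper determines how much of the splitting theorem survives when only the orthogonal part is nonnegative.

\begin{definition}\cite{NZ}
Let $(M^n,g,J)$ be a K\"ahler manifold, $n\geq2$. For a real unit vector $X$, put $D(X)=\{X,JX\}^\perp$. The orthogonal Ricci curvature is
$$\Ric^\perp(X)=\Ric(X,X)-H(X)=\sum_iR(E_i,X,X,E_i),$$
where $E_1,\dots,E_{2n-2}$ is an orthonormal basis of $D(X)$.
\end{definition}

Chu, Lee and Zhu \cite{CLZ} proved the splitting theorem under the condition $\alpha\Ric+\beta H\geq0$, where $\alpha>0$ and $\alpha+\beta>0$. The condition $\Ric^\perp\geq0$ is the excluded endpoint $\alpha+\beta=0$. At this endpoint the conclusion has to change.

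\begin{remark}\label{product}
Let $\Sigma$ be a complete Riemann surface with curvature at least $-h$, where $h>0$, and let $\mathbb{CP}^{n-1}$ have holomorphic sectional curvature $h$. Then $\Sigma\times\mathbb{CP}^{n-1}$ has $\Ric^\perp\geq0$ (cf. \cite{GZ}). Such a product may have any number of ends, and its universal cover need not have a flat factor.
\end{remark}

For compact manifolds with $\Ric^\perp\geq 0$, the work of Zhang and Zhang \cite{ZZ} and of X. Wang \cite{W} shows that the noncompact factor of the universal cover is either flat or a Riemann surface. Wang also proved that two disjoint divisors force the universal cover to split off a Riemann surface. These proofs rely on Hodge theory and on the maximal rationally connected fibration of a compact manifold. The Cheeger--Gromoll problem for $\Ric^\perp$ therefore takes the following form.

\begin{question}
Let $M$ be a complete K\"ahler manifold with $\Ric^\perp\geq0$. If $M$ has more than one end, or merely contains a line, does its universal cover split off a Riemann surface?
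\end{question}

The answer is yes under the first hypothesis and no under the second. All manifolds are assumed connected.

\begin{theorem}\label{main}
Let $M^n$, $n\geq2$, be a complete K\"ahler manifold with $\Ric^\perp\geq0$, and let $\gamma$ be a line in $M$. There are a complete K\"ahler manifold $N^{n-1}$ and an injective, totally geodesic, isometric immersion $\Psi:\mathbb R\times N\to M$, holomorphic on each $\{t\}\times N$, such that all the curves $\Psi(\cdot,y)$ are lines and $\gamma$ is one of them.

If $\Psi(\{0\}\times N)$ is bounded, then the universal cover of $M$ is holomorphically isometric to $\Sigma\times M'$, where $\Sigma$ is a complete Riemann surface. In particular, this splitting holds whenever $M$ has more than one end.
\end{theorem}

\begin{theorem}\label{example}
For every $n\geq6$ there is a complete K\"ahler manifold, diffeomorphic to $\mathbb R^{2n}$, which contains a line, has $\Ric^\perp\geq0$ everywhere, and has $\Ric^\perp>0$ outside a real hypersurface. It splits off neither $\mathbb R$ nor a Riemann surface.
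\end{theorem}

\begin{remark}
The curvature $\Ric^\perp$ vanishes in the direction of a Riemann surface factor. So by Theorem \ref{main}, a complete K\"ahler manifold with $\Ric^\perp\geq0$ has at most one end if $\Ric^\perp>0$ at a single point. We do not know whether a line with unbounded $N$ forces a splitting when $2\leq n\leq5$.
\end{remark}

The method comes from the work of Liu and Yuan \cite{LY} on the maximal diameter problem for positive bisectional curvature, a problem later solved by Datar and Seshadri \cite{DS}. In the model space $\mathbb{CP}^n$, the excess function of two points at maximal distance vanishes only on a complex line, so no elliptic maximum principle can apply. Liu and Yuan trace the Hessian over $\mathrm{span}\{X,JX\}$ alone, where $X$ is the direction of the geodesic. They absorb the error caused by the angle between the two gradients, and then use Bony's principle to move one extremal geodesic through a totally geodesic sphere.

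We meet the same obstacle. In Remark \ref{product} with $\Sigma$ the hyperbolic plane, the excess of a line vanishes only on a real hypersurface. We trace over the complementary space $D(X)$, and Bony's principle moves the line along a complex hypersurface $N$. If $N$ is bounded, an argument of Denjoy type produces either the splitting or a compact hypersurface, and deforming a compact hypersurface gives the splitting. If $N$ is unbounded, it may carry nonconstant positive superharmonic functions, and we use one to build the example.

\section{\bf Proof of Theorem \ref{main}}

In this section $C$ denotes a constant that can be chosen uniformly on compact subsets of $M$. Set
$$b_\pm(x)=\lim_{s\to\infty}\big(d(x,\gamma(\pm s))-s\big),\qquad u=b_++b_-\geq0,\qquad Z=\{u=0\}.$$
From every point $x$ there issue rays $c_\pm$ with $b_\pm(c_\pm(s))=b_\pm(x)-s$. The functions $r_s^\pm=d(\cdot,c_\pm(s))$ are smooth near $x$, and
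\begin{equation}\label{support}
b_\pm\leq b_\pm(x)-s+r_s^\pm,\quad\text{with equality at }x.
\end{equation}
For any vector field $V$ along $c=c_\pm$ with $V(s)=0$, the second variation formula gives
\begin{equation}\label{index}
\Hess r_s^\pm(V(0),V(0))\leq I(V):=\int_0^s\big(|V'|^2-R(V,c',c',V)\big)\,dt.
\end{equation}

If $x\in Z$, the triangle inequality shows that any two such rays $c_+$ and $c_-$ form a line $\gamma_x\subset Z$, with $\gamma_x(\pm s)=c_\pm(s)$. Hence this line is unique. We write $X(x)=\gamma_x'(0)$, $D_x=D(X(x))$ and $b=b_-$. Then $b(\gamma_x(t))=b(x)+t$, and by \eqref{support} the function $b$ is differentiable at $x$ with gradient $X(x)$.

The first lemma follows the argument of \cite[Proposition 3.1]{CLZ}.

\begin{lemma}\label{curv}
Along a line with unit tangent $X$, we have $R(E,X)X=0$ for all $E\in D(X)$.
\end{lemma}

\begin{proof}
The index form $I$ of the line is nonnegative on compactly supported fields. Let $E_i$ be a parallel orthonormal frame of $D(X)$, and let $\eta_s(t)=(1-|t|/s)_+$. Since $\Ric^\perp\geq0$, we have $\sum_iI(\eta_sE_i)\leq(4n-4)/s$, so each $I(\eta_sE_i)$ tends to $0$ as $s\to\infty$. For compactly supported $W$, the Cauchy--Schwarz inequality gives
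$$\int\langle R(E_i,X)X,W\rangle\,dt=-\lim_{s\to\infty}I(\eta_sE_i,W)=0.\qedhere$$
\end{proof}

\begin{lemma}\label{lip}
The field $X$ is locally Lipschitz on $Z$. If $x\in Z$ and $y=\exp_xv\in Z$, then, after parallel transport from $y$ to $x$,
\begin{equation}\label{dX}
|X(y)-X(x)|\leq C|\langle v,JX(x)\rangle|+o(|v|)\qquad\text{as }v\to0.
\end{equation}
\end{lemma}

\begin{proof}
Let $s\geq1$. By Lemma \ref{curv}, $\Hess r_s^\pm$ is diagonal at $x$, with eigenvalue $1/s$ on $D_x$, eigenvalue $0$ on $X$, and some eigenvalue $a_s^\pm$ on $JX$. Taking $V=(1-t)_+JX$ in \eqref{index} gives $a_s^\pm\leq C$. Since $r_s^++r_s^-$ has a minimum at $x$, also $a_s^++a_s^-\geq0$. Thus $|a_s^\pm|\leq C$, independently of $s$.

Put $\psi=b(x)+s-r_s^+$ and $f=b-\psi$. By \eqref{support} and $u\geq 0$, we have $0\leq f\leq r_s^++r_s^--2s$. Hence
$$f(y)\leq |v|^2/s+C\langle v,JX\rangle^2+o(|v|^2).$$
Now apply \eqref{support} at $y$ with $s=1$. For $y$ close to $x$ and small $w$ it gives
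$$0\leq f(\exp_yw)\leq f(y)+\langle X(y)-\nabla\psi(y),w\rangle+C|w|^2.$$
Therefore $|X(y)-\nabla\psi(y)|\leq C\sqrt{f(y)}$. Moreover,
$$|\nabla\psi(y)-X(x)|\leq|v|/s+C|\langle v,JX\rangle|+o(|v|).$$
As $s$ is arbitrary, \eqref{dX} follows. For $s=1$ the neighborhoods and the remainders above are locally uniform in $x$, which gives the Lipschitz bound.
\end{proof}

Next comes the degenerate elliptic inequality. At an arbitrary point $x\in M$, put $X_1=c_+'(0)$ and $X_2=-c_-'(0)$, and let $Lf$ be the trace of $\Hess f$ over $D(X_1)$.

\begin{prop}\label{est}
For $s\geq1$ we have, at $x$,
$$L(r_s^++r_s^-)\leq\frac{4n-4}{s}+C|X_1-X_2|.$$
\end{prop}

\begin{proof}
Choose orthonormal bases $E_i$ of $D(X_1)$ and $E_i'$ of $D(X_2)$ with $|E_i-E_i'|\leq C|X_1-X_2|$, and extend vectors by parallel transport. In \eqref{index}, use $(1-t/s)E_i$ along $c_+$, and use
$$(1-t/s)E_i'+(1-t)_+(E_i-E_i')$$
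along $c_-$. The second summand is supported in $[0,1]$, so it changes $I$ by at most $C|X_1-X_2|$. Sum over $i$ and use $\Ric^\perp\geq0$.
\end{proof}

Call a vector $Y$ at a point $x$ of a closed set $F$ \emph{tangent} to $F$ if $d\phi(Y)=0$ for every smooth $\phi$ defined near $x$ with $\phi(x)=0$ and $\phi<0$ on $F\setminus\{x\}$. Bony's theorem \cite[Th\'eor\`eme 2.1]{Bo} states that if a locally Lipschitz vector field is tangent to $F$ at every point of $F$, then its integral curves that meet $F$ stay in $F$.

\begin{prop}\label{hopf}
For $x\in Z$, every vector in $D_x$ is tangent to $Z$.
\end{prop}

\begin{proof}
Suppose that $\phi$ is as above and $d\phi|_{D_x}\neq0$. Put $h=e^{\lambda\phi}-1$, and fix a small closed ball $U$ around $x$. On the compact set $\partial U\cap\{h\geq0\}$ we have $u>0$. So for small $\delta>0$, the function $u-\delta h$ is positive on $\partial U$, and it attains a nonpositive minimum at an interior point $x_\delta$. As $\delta\to0$, any limit of $x_\delta$ satisfies $u=0$ and $h\geq0$. Hence $x_\delta\to x$, and the corresponding vectors $X_1$ converge to $X(x)$.

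Form the functions $r_s^\pm$ at $x_\delta$. By \eqref{support}, $r_s^++r_s^--\delta h$ has a local minimum there. Thus $X_2-X_1=\delta\nabla h$, and Proposition \ref{est} with $s\to\infty$ gives $\delta Lh\leq C\delta|\nabla h|$ at $x_\delta$. Divide by $\delta$ and let $\delta\to0$. At $x$ we obtain
$$\lambda^2\big|d\phi|_{D_x}\big|^2+\lambda L\phi\leq C\lambda|\nabla\phi|,$$
with $C$ independent of $\lambda$. This is false for large $\lambda$.
\end{proof}

\begin{prop}\label{leaf}
Through each $x\in Z$ there passes an injectively immersed, complete, totally geodesic complex hypersurface $N_x\subset Z$, tangent to $D$, along which $X$ is parallel and $b$ is constant. The map $\Psi(t,y)=\gamma_y(t)$ is an injective, totally geodesic, isometric immersion of $\mathbb R\times N_x$, holomorphic on each $\{t\}\times N_x$.
\end{prop}

\begin{proof}
Let $V\in D_x$. By Lemma \ref{lip}, $V$ extends to a Lipschitz vector field near $x$ which lies in $D$ at the points of $Z$. By Proposition \ref{hopf} and Bony's theorem, its integral curve through $x$ stays in $Z$. By \eqref{dX}, $X$ is parallel along this curve.

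The parallel transport of $V$ along this curve is therefore a $C^1$ curve in the closed set
$$\widehat Z=\{(y,W):y\in Z,\ W\in D_y\}\subset TM,$$
and its velocity at $(x,V)$ is the geodesic spray. So the spray is tangent to $\widehat Z$. A second application of Bony's theorem shows that a geodesic starting in $\widehat Z$ remains there. Along such a geodesic, $X$ is parallel and $b$ is constant.

Let $N'$ be the image under $\exp_x$ of a small ball in $D_x$. On $N'$ the field $X$ is obtained by radial parallel transport, so it is smooth. It is normal to $N'$ because $b$ is constant there. Let $W$ be the variation field of a family of radial geodesics $c$ in $N'$, and put $f=\langle W,JX\rangle$. Since $\langle c',JX\rangle\equiv0$, the estimate \eqref{dX} gives
$$|f'|=|\langle\nabla_Wc',JX\rangle|=|\langle c',J\nabla_WX\rangle|\leq C|f|.$$
As $f(0)=0$, we get $f\equiv0$. Thus $N'$ is tangent to $D$. By \eqref{dX} its normal fields $X$ and $JX$ are parallel, so it is a totally geodesic complex hypersurface. These local pieces fit together into maximal leaves $N_x$, which are complete because geodesics remain in $\widehat Z$.

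By Lemma \ref{curv}, a Jacobi field along $\gamma_y$ with initial value in $D_y$ and zero initial derivative is parallel. Hence $\Psi$ is an isometric immersion, it is holomorphic on each slice, and it maps slices to leaves. Its unit normal $JX$ is parallel, so it is totally geodesic. It is injective because $b$ determines $t$ and the line through a point of $Z$ is unique.
\end{proof}

This proves the first assertion of the theorem. We call $N_x$ a \emph{leaf} and write $P_x=\Psi(\mathbb R\times N_x)$.

\begin{prop}\label{compact}
If some leaf $N$ is compact, then the universal cover of $M$ splits off a Riemann surface.
\end{prop}

\begin{proof}
Let $F:N\to M$ be any holomorphic, totally geodesic, isometric immersion with a parallel unit normal field. Let $U_F$ be a thin tube around the zero section $N$ of its normal bundle, with the K\"ahler structure pulled back by the normal exponential map.

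\begin{claim}\label{tube}
Suppose that compact complex hypersurfaces $N_j\neq N$ of $U_F$ converge smoothly to $N$. Then a neighborhood of $N$ in $U_F$ is holomorphically isometric to $\Delta\times N$, where $\Delta$ is a disc with some K\"ahler metric.
\end{claim}

\noindent\emph{Proof of Claim \ref{tube}.}
The compact complex subspaces of $U_F$ are parametrized by the Douady space \cite{Do}. Its Zariski tangent space at $N$ is the space of holomorphic sections of the normal bundle. The parallel normal field trivializes that bundle, so this space is $\mathbb C$. Since $N_j\to N$, the point $N$ is not isolated, and so the Douady space is a smooth curve near $N$. A nonzero section of the normal bundle has no zeros. Hence the universal family maps biholomorphically onto a neighborhood of $N$, and we obtain a proper holomorphic submersion $f$ from this neighborhood to a disc.

We now use the fiberwise Bochner formula, as in \cite{W}. Let $e_\alpha$ be a unitary frame of $\ker df$ and let $\nu$ be a unit normal of type $(1,0)$. Then
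$$\sum_\alpha(\partial\bar\partial|df|^2)(e_\alpha,\bar e_\alpha)=\sum_\alpha|\nabla_{e_\alpha}df|^2+|df|^2\sum_\alpha R(e_\alpha,\bar e_\alpha,\nu,\bar\nu).$$
The last sum is nonnegative because $\Ric^\perp\geq0$. The fibers are compact, so integration over them gives $\nabla_{e_\alpha}df=0$. Since $\nabla df$ is symmetric and of type $(2,0)$, the distribution $\ker df$ is parallel. Following the orthogonal leaves over the disc gives the product structure. The claim is proved.
\medskip

Let $\mathcal P$ be the set of pairs $(x,D')$, with $D'\subset T_xM$ a complex hyperplane, that are the image of a point and its tangent space to $N$ under some holomorphic local isometry $\Delta\times N\to M$. Claim \ref{tube}, applied to the hypersurfaces $\Psi(t,N)$, shows that $\mathcal P$ is nonempty.

The set $\mathcal P$ is also closed. Indeed, a convergent sequence in $\mathcal P$ gives immersions $F_j:N\to M$ of the type considered above. A subsequence converges smoothly to another such immersion $F$, and for large $j$ the map $F_j$ lifts to an embedding in $U_F$. If one of the lifts has image $N$, then $F$ is a reparametrization of $F_j$, and the limit pair lies in $\mathcal P$. Otherwise Claim \ref{tube} applies.

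Parallel transport of an element of $\mathcal P$ along a path stays in $\mathcal P$ for a short time. By closedness it stays there for all time. Every hyperplane in $\mathcal P$ is invariant under all the curvature operators $R(v,w)$. By the Ambrose--Singer theorem, the restricted holonomy group therefore preserves a complex hyperplane, and the de Rham theorem gives the splitting.
\end{proof}

A bounded leaf need not be compact, as flat cylinders $\mathbb R\times T^{2n-1}$ show. Suppose that $N$ is a bounded leaf, with closure $\overline N$, and put
$$A=\{\gamma_y(t):y\in\overline N,\ t\in\mathbb R\}\subset Z.$$
The function $b$ is proper on $A$, so $A$ is closed. Limits of geodesics in leaves are geodesics in leaves, so $A$ is a union of hypersurfaces $P_y$.

\begin{prop}\label{denjoy}
Either $A=M$, or $A$ contains a compact leaf.
\end{prop}

\begin{proof}
Assume $A\neq M$, and let $x\in A$ be a nearest point to some point outside $A$. The minimizing segment is normal to $P_x$, so it leaves $x$ in the direction $\xi$, where $\xi$ is one of the fields $\pm JX$. Add a constant to $b$ so that $b(x)=0$. We will show that $N_x$ is compact.

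All that follows takes place in a fixed compact subset of $M$. For small $s_1>0$, the map
$$\Theta(t,z,s)=\exp_{\gamma_z(t)}(s\xi),\qquad |t|<1,\quad z\in N_x,\quad |s|<s_1,$$
is a local diffeomorphism with uniform bounds. We use it to pull back the metric, the set $A$ and its leaves. The coordinate $s$ is the signed distance to $\{s=0\}$, and $|b-t|\leq|s|$.

\begin{claim}\label{slope}
If $q=(0,z,s)\in A$ with $s>0$ small, then $|ds(V)|\leq Cs^2$ for every unit vector $V\in D_q$.
\end{claim}

\noindent\emph{Proof of Claim \ref{slope}.}
Along $P_x$, Lemma \ref{curv} and the K\"ahler identities give $R(W,\xi)\xi=0$ for $W\in D$. The second Bianchi identity gives
$$(\nabla_{JX}R)(W,X,X,W)=-(\nabla_WR)(X,JX,X,W)-(\nabla_XR)(JX,W,X,W).$$
The components $R(X,JX,X,W)$ and $R(JX,W,X,W)$ vanish identically on $P_x$ by Lemma \ref{curv}, and $X$, $JX$ and $D$ are parallel along $P_x$. So the right side is zero. By $J$-invariance, $(\nabla_\xi R)(W,\xi,\xi,W)=0$ for all $W\in D$.

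Extend vectors by parallel transport in the $s$ direction. The operator $S=\Hess s$ satisfies $S'=-S^2-R(\cdot,\partial_s)\partial_s$ and $S(0)=0$. Hence, for unit $W\in D$,
$$S=O(s),\qquad SW=O(s^2),\qquad \langle SW,W\rangle=O(s^3).$$
Since $X$ is Lipschitz on $A$, a unit vector $V\in D$ at a point of $A$ of height $s$ differs from such a $W$ by $O(s)$. Therefore $|\Hess s(V,V)|\leq Cs^3$.

Let $c$ be the geodesic with initial vector $V\in D_q$, and put $y(\lambda)=s(c(\lambda))$. Reversing $V$ if necessary, we may assume $y'(0)=-v<0$. The function $b$ is constant on $c$, so $c$ stays in the domain of $\Theta$ while $0\leq y\leq y(0)$. It cannot reach $\{s=0\}$, for it would then be tangent to this totally geodesic hypersurface and hence contained in it. Thus $y>0$ and $y''\leq Cy(0)^3$ up to time $\lambda=v/(Cy(0)^3)$. Evaluating at that time gives $v^2\leq2Cy(0)^4$. The claim is proved.
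\medskip

For $z\in N_x$, let $\ell(z)$ be the infimum of those $s\in(0,s_1)$ with $(0,z,s)\in A$, and put $\ell(z)=s_1$ if there are none. Then $\ell(x)>0$. Suppose that $N_x$ is not compact. Take a ray $z(\lambda)$ in $N_x$ starting at $x$, and write $\ell_j=\ell(z(j))$.

Let $q=(0,z(j),s)\in A$ with $s>0$ small. The hypersurface $P_q$ meets the surface $\{(0,z(\lambda),s')\}$ in a graph $s'=f(\lambda)$. The velocity of this graph has the form $V+\theta X$, with $V\in D$ and $\theta=O(f)$. Since $ds(X)=O(f)$, Claim \ref{slope} gives $|f'|\leq Cf^2$. Consequently $\ell_{j-1}\leq\ell_j+C\ell_j^2$ whenever $\ell_j$ is small. It follows that $1/\ell_j\leq C(j+1)$, and so
\begin{equation}\label{diverge}
\sum_j\ell_j=\infty.
\end{equation}

On the other hand, cover the compact set $A\cap\{b=0\}$ by finitely many small charts whose last coordinate direction is close to $\xi$. In each chart, the local pieces of the hypersurfaces $P_y$ are disjoint graphs over a fixed ball. Their normal field $\xi$ is Lipschitz on $A$. By Gronwall's inequality, the vertical distance between two of these graphs varies by at most a constant factor over the ball.

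Points $z(j)$ in the same chart lie on different graphs, because their distances in $N_x$ are at least $1$. Any graph above the one through $z(j)$ is higher by at least $\ell_j/C$ at the center of the ball. So the sum of the $\ell_j$ belonging to one chart is finite. This contradicts \eqref{diverge}.
\end{proof}

We can now finish the proof. Suppose that $N=N_{\gamma(0)}$ is bounded. If $A$ contains a compact leaf, Proposition \ref{compact} applies. Otherwise $A=M$, and $X=\nabla b$ is locally Lipschitz on all of $M$. By \eqref{dX} and the symmetry of $\Hess b$, the tensor $\nabla X$ takes values in $\mathbb R\,JX$ almost everywhere. Hence $\mathrm{span}\{X,JX\}$ is parallel, and the de Rham theorem gives the splitting.

Finally, suppose that $M$ has more than one end. Choose a compact set $K$ and a line $\gamma$ whose two ends lie in different components $U_\pm$ of $M\setminus K$. If $y\notin U_\pm$, every path from $y$ to a distant point of the corresponding end of $\gamma$ meets $K$. Hence $b_\pm(y)\geq d(y,K)-C$. Each point of $N$ satisfies $b_+=b_-=0$ and lies outside at least one of $U_\pm$. So $N$ is bounded, and Theorem \ref{main} is proved. \qed

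\section{\bf Proof of Theorem \ref{example}}

We use the description of toric K\"ahler metrics in \cite{Gu}, \cite{Ab}. A function $G(p)$ with positive definite Hessian defines the K\"ahler metric
$$G_{ab}\,dp^adp^b+G^{ab}\,d\theta_ad\theta_b.$$
Identify $T^{1,0}$ with the complexified $p$-space, carrying the Hermitian metric $G_{ab}$. Let $G_3$ and $G_4$ be the tensors of third and fourth derivatives. Taking the Legendre transform of the usual formula for the curvature in terms of a K\"ahler potential gives, up to a positive normalizing constant,
\begin{equation}\label{toric}
R(\xi,\bar\xi,\eta,\bar\eta)=G_4(\xi,\bar\xi,\eta,\bar\eta)-\langle G_3(\xi,\bar\xi,\cdot),G_3(\eta,\bar\eta,\cdot)\rangle-|G_3(\xi,\bar\eta,\cdot)|^2.
\end{equation}

Let $m=n-2\geq4$. Take coordinates $\sigma\in\mathbb R$ and $\tau_0,\dots,\tau_m\geq0$, and put
$$\tau=\sum_i\tau_i,\qquad T=1+\tau,\qquad t=\sigma/T.$$
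For small $\varepsilon>0$ define
$$G=\sum_{i=0}^m\tau_i\log\tau_i+E(\sigma,\tau),\qquad E=\frac{\sigma^2+\tau^2}{2}+\varepsilon\Big(T\sqrt{\sigma^2+T^2}-\frac{\sigma^2}{2}\Big).$$
The variable $x$ conjugate to $\sigma$ ranges over $\mathbb R$, and the other angles have period $4\pi$. From now on, all implied constants depend only on $m$. With $F(t)=1-(1+t^2)^{-3/2}$, we have
\begin{equation}\label{E2}
E_{\sigma\sigma}=1-\varepsilon F(t),\qquad E_{\sigma\tau}=\frac{\varepsilon t^3}{(1+t^2)^{3/2}},\qquad E_{\tau\tau}=1+O(\varepsilon).
\end{equation}
So $E$ has positive definite Hessian on $\{T>0\}$ and defines a K\"ahler surface $Y$. The metric of $G$ is the K\"ahler quotient of $\mathbb C^{m+1}\times Y$ by a free circle action, at the level $\sum\tau_i=\tau$. It is thus a smooth K\"ahler metric on $M=\mathbb R^2\times\mathbb C^{m+1}$.

\begin{lemma}\label{line}
$M$ is complete and contains a line.
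\end{lemma}

\begin{proof}
By \eqref{E2}, the proper map $(x,\sigma,\tau):M\to\mathbb R^3$ is Lipschitz, so $M$ is complete. Moreover $|dx|^2=E_{\sigma\sigma}\leq1$, while $|\partial_x|^2=G^{\sigma\sigma}=1$ on $\{\sigma=0\}$. Hence the orbits of $\partial_x$ in $\{\sigma=0\}$ are lines.
\end{proof}

It remains to estimate the curvature. By continuity we may work where all $\tau_i>0$. Define Hermitian forms
$$\mu_0(\xi,\bar\eta)=\sum_i\frac{\xi^i\bar\eta^i}{\tau_i},\qquad \mu(\xi,\bar\eta)=\mu_0(\xi,\bar\eta)+\sum_{a=\sigma,\tau}E^{\tau a}E_3(\xi,\bar\eta,\partial_a),$$
and abbreviate $\mu(\xi,\bar\xi)$ to $\mu(\xi)$. Let $R^E$ be the curvature tensor of $Y$, evaluated on the $(\sigma,\tau)$ components of vectors.

\begin{lemma}\label{quotient}
The curvature of $M$ is
$$R(\xi,\bar\xi,\eta,\bar\eta)=R^E(\xi,\bar\xi,\eta,\bar\eta)+\frac{\mu(\xi)\mu(\eta)+|\mu(\xi,\bar\eta)|^2}{\tau+E^{\tau\tau}}.$$
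\end{lemma}

\begin{proof}
Regard $\tau$ as an independent variable. Then $G$ is the potential of $\mathbb C^{m+1}\times Y$, whose curvature is $R^E$. Our potential is its restriction to the hyperplane with conormal $\nu=\sum d\tau_i-d\tau$. Restriction leaves the first term of \eqref{toric} unchanged. In the other two terms it removes the $\nu$ component of $G_3$. Since $|\nu|^2=\tau+E^{\tau\tau}$ and $\langle G_3(\xi,\bar\eta,\cdot),\nu\rangle=-\mu(\xi,\bar\eta)$, the formula follows.
\end{proof}

Put
$$w^2=tF'(t)=\frac{3t^2}{(1+t^2)^{5/2}},\qquad w\geq0.$$
Both $w$ and $|t|w$ are bounded. Also $F''=3(1-4t^2)(1+t^2)^{-7/2}$, so that
\begin{equation}\label{three}
t^2F''+2tF'\leq3w^2,\qquad t^2|F''|\leq4w^2.
\end{equation}

\begin{prop}\label{positive}
If $\varepsilon$ is small enough, then for every unitary basis $\xi,\eta_1,\dots,\eta_{n-1}$,
$$\sum_jR(\xi,\bar\xi,\eta_j,\bar\eta_j)\geq\frac{\varepsilon w^2}{2T^2}.$$
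\end{prop}

\begin{proof}
We choose a real orthonormal frame. Let $e_0=\partial_\sigma/\sqrt{E_{\sigma\sigma}}$. Let $e_2,\dots,e_{m+1}$ span $\{d\sigma=d\tau=0\}$. The remaining vector is
$$e_1=q\Big(\sum_i\frac{\tau_i}{\tau}\partial_{\tau_i}-\frac{E_{\sigma\tau}}{E_{\sigma\sigma}}\partial_\sigma\Big),\qquad q^2=\frac{\tau E^{\tau\tau}}{\tau+E^{\tau\tau}}\leq1+C\varepsilon.$$
In this frame $\mu_0$ is diagonal, with entries
\begin{equation}\label{mu0}
0,\qquad \frac{q^2}{\tau}=\frac{1+O(\varepsilon)}{T},\qquad 1,\ \dots,\ 1.
\end{equation}
Write $\xi=\sum x_ke_k$ and $r^2=1-|x_0|^2$. We denote by $\mathcal E$ any quantity bounded in absolute value by $C\sqrt\varepsilon\,(\varepsilon w^2+r^2)$. The terms $\varepsilon^2w^2$, $\varepsilon wr$ and $\varepsilon r^2$ are all of this kind.

Let $l=d\sigma-t\,d\tau$. Differentiating $E$, we find
$$E_3=-\frac{\varepsilon F'}{T}\,l^{\otimes3},\qquad E_4=-\frac{\varepsilon}{T^2}\Big(F''\,l^{\otimes4}-F'\,\Lambda\Big),$$
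where $\Lambda$ is the sum of the four tensors obtained from $l^{\otimes4}$ by replacing one factor with $d\tau$. By \eqref{E2},
$$l(e_0)=1+O(\varepsilon),\qquad l(e_1)=-qt(1+O(\varepsilon)),\qquad E^{\tau\sigma}-tE^{\tau\tau}=-t(1+O(\varepsilon)).$$

Consider first the second term in Lemma \ref{quotient}. The formulas above give
$$\mu(\xi)=\mu_0(\xi)+(1+O(\varepsilon))\frac{\varepsilon w^2}{T}|l(\xi)|^2,$$
so $\mu\geq\mu_0$. Since $|l(\xi)|^2\geq1-C\varepsilon-r^2-C|t|r$, it follows from \eqref{mu0} that
$$T\mu(\xi)\geq\varepsilon w^2+r^2+\mathcal E,\qquad \sum_j\mu(\eta_j)\geq\tr\mu_0-\mu_0(\xi)\geq m-r^2.$$
As $\tau+E^{\tau\tau}=T(1+O(\varepsilon))$, we obtain
\begin{equation}\label{good}
T^2\sum_j\frac{\mu(\xi)\mu(\eta_j)}{\tau+E^{\tau\tau}}\geq m\varepsilon w^2+(m-1)r^2+\mathcal E.
\end{equation}

Next consider $R^E$. By \eqref{toric},
$$R^E=E_4-2\Big(\frac{\varepsilon F'}{T}\Big)^2|l|^2\,l^{\otimes4},$$
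where $|l|^2\leq C(1+t^2)$. This tensor is symmetric, and it vanishes if one entry is $e_k$ with $k\geq2$. Let $R_k$ be its value on $k$ copies of $e_1$ and $4-k$ copies of $e_0$. Then
$$T^2|R_k|\leq\frac{C\varepsilon|t|^k}{(1+t^2)^{5/2}},\qquad 0\leq k\leq4.$$
In particular $T^2|R_k|\leq C\varepsilon$ for all $k$, and $T^2(|R_1|+|R_3|)\leq C\varepsilon w$. For $k=2$, \eqref{three} gives the sharper bound
$$T^2R_2=-\varepsilon q^2\big(t^2F''+2tF'+O(\varepsilon w^2)\big)\geq-3\varepsilon w^2+\mathcal E.$$
Expanding in the coefficients $x_k$, we get
\begin{align*}
\sum_jR^E(\xi,\bar\xi,\eta_j,\bar\eta_j)&=\sum_{k=0,1}R^E(\xi,\bar\xi,e_k,e_k)-R^E(\xi,\bar\xi,\xi,\bar\xi)\\
&=R_2+O\big(r(|R_1|+|R_3|)\big)+O\big(r^2\max_k|R_k|\big).
\end{align*}
Hence
\begin{equation}\label{bad}
T^2\sum_jR^E(\xi,\bar\xi,\eta_j,\bar\eta_j)\geq-3\varepsilon w^2+\mathcal E.
\end{equation}
Adding \eqref{good} and \eqref{bad}, we conclude that
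$$T^2\sum_jR(\xi,\bar\xi,\eta_j,\bar\eta_j)\geq(m-3-C\sqrt\varepsilon)\,\varepsilon w^2+(m-1-C\sqrt\varepsilon)\,r^2.$$
Since $m\geq4$, the proposition follows.
\end{proof}

The sum in Proposition \ref{positive} is a positive multiple of $\Ric^\perp$, and $w>0$ exactly when $\sigma\neq0$. So $\Ric^\perp\geq0$ on $M$, with strict inequality outside the hypersurface $\{\sigma=0\}$. A factor $\mathbb R$ or a Riemann surface factor would give a direction with $\Ric^\perp=0$ at every point. Together with Lemma \ref{line}, this proves Theorem \ref{example}. \qed

\begin{remark}
The hypersurface $\{\sigma=0\}$ is the hypersurface $\mathbb R\times N$ of Theorem \ref{main}, with $N=\mathbb C^{m+1}$. Along it the holomorphic sectional curvature of the lines is a positive multiple of $R_0=-3\varepsilon/T^2$. It is negative, as the theorem of Chu, Lee and Zhu leads one to expect. The restriction $m\geq4$ arises because $T^{-2}$ has to be strictly superharmonic at infinity on $N$.
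\end{remark}

\end{document}
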